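\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A short proof of global uniqueness of fast fronts for
reaction-diffusion equations in cylinders}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gordon, Muratov and Novaga proved that, for each speed above an explicit
threshold, a scalar reaction-diffusion equation in a cylinder has exactly one
traveling front invading a linearly unstable equilibrium, with no condition
imposed behind the front. We give a short proof of this theorem. It combines a
comparison principle on half-cylinders with a rescaling of the leading edge,
and needs no sharp decay estimates. It also covers the threshold speed itself,
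and requires only continuity of the derivative of the nonlinearity. The same
tools recover their existence theorem and variational characterization for all
supercritical speeds.
\end{abstract}

\section{Introduction}

An unstable state of a reacting and diffusing medium is typically displaced by
a front moving at constant speed. Since the work of Fisher \cite{fisher} and of
Kolmogorov, Petrovsky and Piskunov \cite{kpp}, the basic model for this process
has been the equation
\begin{equation}\label{pde}
  u_t=\Delta u+f(u,y).
\end{equation}
We consider it for $x=(y,z)$ in a cylinder $\Sigma=\Omega\times\R$, where
$\Omega\subset\R^{n-1}$ is a bounded connected open set of class $C^2$. Each
connected component of $\partial\Omega$ is assigned to a Dirichlet part
$\partial\Omega_\pm$ or to a Neumann part $\partial\Omega_0$, and we require
\begin{equation}\label{bc}
  u=0\ \text{ on }\partial\Omega_\pm\times\R,\qquad
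  \partial_{\mathbf n}u=0\ \text{ on }\partial\Omega_0\times\R .
\end{equation}
The profile of a wave traveling with speed $c>0$ satisfies
\begin{equation}\label{trav}
  L_cu+f(u,y)=0,\qquad L_c:=\Delta+c\,\partial_z .
\end{equation}
By a \emph{solution} we mean a solution of \eqref{trav} and \eqref{bc} with
values in $[0,1]$. A \emph{front} is a solution $u\not\equiv0$ in $\Sigma$ such
that $u(\cdot,z)\to0$ uniformly as $z\to+\infty$. Neither monotonicity nor a
limit at $z=-\infty$ is assumed.

Fronts with a prescribed limit at $z=-\infty$ were constructed, and shown to be
unique up to translation, by Berestycki and Nirenberg \cite{bn92} and by Vega
\cite{vega}. Gordon, Muratov and Novaga \cite{gmn} removed this prescription.
They showed that several fronts may share a speed, but that above an explicit
threshold $c^\sharp$ there is exactly one \cite[Theorem 2]{gmn}. For existence,
they construct a solution far ahead of the front, renormalize a weighted energy
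with it, and prove that the new functional is coercive. For uniqueness, they
first find the exact decay of every front, drawing on \cite{mn}. An iteration
of weighted $L^2$ estimates then places the difference of two fronts in the
energy space, and strict convexity finishes the argument. We know of no other
proof of this theorem.

The purpose of this paper is to replace these steps by two observations. First,
for $c\ge c^\sharp$, two solutions that are ordered on one cross-section are
ordered everywhere behind it. Second, all fronts have the same leading edge
after division by their size. Hence two fronts, aligned far ahead, become
ordered there after an arbitrarily small shift in either direction, and so they
must coincide. For existence we minimize the weighted energy on a left
half-cylinder. The weight is integrable there, so nothing has to be
renormalized.

The ingredients have well-known antecedents. That $z$ acts as a time variable
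when $c$ is large underlies the work of Calsina, Mora and Sol\`a-Morales
\cite{cms} and of Scheel \cite{scheel}. Rescaling the leading edge to obtain a
positive solution of the linearized equation is a device used by Hamel
\cite{hamel}; see also Hamel and Roques \cite{hr}, who prove uniqueness of KPP
fronts between given states, including at the minimal speed. Comparison of
translates is the idea of the sliding method \cite{bn91}. Weighted energies are
used as in \cite{lmn,mn,gmn}, and minimizers are ordered by taking maxima and
minima as in Moser \cite{moser}. Our contribution is to combine these so that
the exact decay of fronts is never needed for uniqueness. No result of
\cite{gmn,mn,lmn} is assumed.

Section \ref{s:mr} contains the hypotheses and the statements. The two
observations are proved in Section \ref{s:edge}, and fronts are constructed in
Section \ref{s:var}. Section \ref{s:uniq} completes the proof of the main
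theorem. Section \ref{s:min}, which the main theorem does not use, recovers the
variational characterization and the sharp asymptotics of
\cite[Theorem 1]{gmn}.

\section{Preliminaries and main results}\label{s:mr}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $X$ for the space of
functions in $H^1(\Omega)$ that vanish on $\partial\Omega_\pm$. For
$p\in L^\infty(\Omega)$ let
\[
  \nu(p):=\min_{\psi\in X,\ \|\psi\|=1}
  \int_\Omega\bigl(|\nabla_y\psi|^2-p\,\psi^2\bigr)\,dy .
\]
The hypotheses are those of \cite{gmn}:
\begin{enumerate}
\item[(H1)] $f(0,y)=0$ and $f(1,y)\le0$ for all $y\in\overline\Omega$.
\item[(H2)] $f,f_u\in C^{0,\gamma}([0,1]\times\overline\Omega)$ for some
$\gamma\in(0,1)$.
\item[(U)] $\nu_0:=\nu(f_u(0,\cdot))<0$.
\end{enumerate}
Let $\nu_0<\nu_1\le\dots$ be the eigenvalues of $-\Delta_y-f_u(0,y)$ with the
boundary conditions \eqref{bc}, and let $\psi_k$ be an orthogonal basis of
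eigenfunctions, with $\psi_0>0$ and $\max\psi_0=1$. Set
\[
  q(y):=\max_{0\le s\le1}f_u(s,y),\qquad
  c_0:=2\sqrt{-\nu_0},\qquad c^\sharp:=2\sqrt{-\nu(q)}\ge c_0 .
\]
The function $e^{-\lambda z}$ solves $a''+ca'-\nu a=0$ when $\lambda$ is one of
\[
  \lambda_\pm(c,\nu):=\tfrac12\bigl(c\pm\sqrt{c^2+4\nu}\,\bigr).
\]
For $c\ge c_0$ we abbreviate $\lambda_0:=\lambda_-(c,\nu_0)>0$.

Extend $f$ by $0$ for $u<0$ and by $f(1,y)$ for $u>1$. Put
\begin{gather*}
  V(u,y):=-\int_0^uf(s,y)\,ds,\qquad F(u):=\tfrac12|\nabla u|^2+V(u,y),\\
  E[v]:=\int_\Omega F(v)\,dy,\qquad \Phi_c[u]:=\int_\Sigma e^{cz}F(u)\,dx .
\end{gather*}
Here $v\in X$, and $u$ belongs to the space $H^1_c(\Sigma)$ of functions that
vanish on $\partial\Omega_\pm\times\R$ and have
$\int_\Sigma e^{cz}(|\nabla u|^2+u^2)\,dx<\infty$. An \emph{equilibrium} is a
solution independent of $z$, that is, a critical point of $E$ with values in
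$[0,1]$. The critical speed is
\[
  c^*:=\inf\bigl\{c>0:\ \Phi_c[u]\ge0\text{ for all }u\in H^1_c(\Sigma)
  \text{ with }0\le u\le1\bigr\}.
\]

Call $w\in C^2(\Sigma)\cap C^1(\overline\Sigma)$ \emph{admissible} if
$0\le w\le1$ and, for some $R$, it is a solution in $\{|z|>R\}$. The
renormalized energy of \cite{gmn} is
$\Phi_c^w[u]:=\int_\Sigma e^{cz}(F(u)-F(w))\,dx$. If $h\in H^1_c(\Sigma)$ has
bounded support, the equation for $w$ gives
\begin{align}
  \Phi_c^w[w+h]={}&\int_\Sigma e^{cz}\Bigl(\tfrac12|\nabla h|^2+V(w+h,y)
  -V(w,y)+f(w,y)h\Bigr)dx\notag\\
  &+\int_\Sigma e^{cz}\bigl(\nabla w\cdot\nabla(\chi h)-f(w,y)\chi h\bigr)\,dx,
  \label{ren}
\end{align}
where $\chi(z)$ is a compactly supported cutoff equal to $1$ for $|z|\le R+1$.
The right-hand side is continuous in $h\in H^1_c(\Sigma)$. As in
\cite[Section 4]{gmn}, this integrated form is the meaning of $\Phi_c^w$ on all
of $w+H^1_c(\Sigma)$.

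We number the theorems as in \cite{gmn}. In the first one, the amplitude $a$
has to be positive, because the front is.

\begin{Theorem}\label{exist}
Assume (H1), (H2) and (U). For every $c>c^*$ and $a>0$ there is a front
$\bar u\in C^2(\Sigma)\cap C^1(\overline\Sigma)\cap W^{1,\infty}(\Sigma)$, with
$0<\bar u<1$, that has the following properties.
\begin{enumerate}
\item[(i)] For some admissible $w$, $\bar u$ minimizes $\Phi_c^w$ on
$w+H^1_c(\Sigma)$.
\item[(ii)] $\bar u=a\psi_0e^{-\lambda_0z}+O(e^{-\beta z})$ in $C^1$ as
$z\to+\infty$, for some $\beta>\lambda_0$.
\item[(iii)] $\bar u$ is strictly decreasing in $z$. As $z\to-\infty$,
$\bar u(\cdot,z)$ converges in $C^1(\overline\Omega)$ to an equilibrium $v>0$
with $E[v]<0$.
\item[(iv)] $\tilde\nu_0:=\nu(f_u(v,\cdot))\ge0$. If $\tilde\nu_0>0$, let
$\tilde\psi_0>0$ be the associated eigenfunction and
$\mu:=-\lambda_-(c,\tilde\nu_0)>0$. Then
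$\bar u=v+\tilde a\tilde\psi_0e^{\mu z}+O(e^{\tilde\beta z})$ in $C^1$ as
$z\to-\infty$, for some $\tilde a<0$ and $\tilde\beta>\mu$.
\item[(v)] $\bar u$ also minimizes $\Phi_c^{\tilde w}$ for every admissible
$\tilde w\in w+H^1_c(\Sigma)$.
\end{enumerate}
\end{Theorem}

The main theorem is the following.

\begin{Theorem}\label{unique}
Assume (H1), (H2) and (U). Then $c^*\le c^\sharp$, and for every
$c\ge c^\sharp$ there is exactly one front, up to translation in $z$. It is
strictly decreasing in $z$, and its limit at $z=-\infty$ is the smallest
positive equilibrium.
\end{Theorem}

In \cite{gmn} this is proved for $c>c^\sharp$. Our proof uses only the
continuity of $f$ and $f_u$ in place of (H2), solutions being then understood
in the weak sense.

We use two standard facts about linear equations; see \cite{adn,gt}. In both,
$b$ is bounded and the boundary conditions \eqref{bc} hold.
\begin{enumerate}
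\item[(E)] \emph{Elliptic estimates.} Let $W$ be a weak solution of
$L_cW+bW=g$ in $Q=\Omega\times(z_0-1,z_0+1)$, where $c\in\R$, and let
$Q'=\Omega\times(z_0-\frac12,z_0+\frac12)$. For $r<\infty$,
\[
  \|W\|_{W^{2,r}(Q')}\le C\bigl(\|W\|_{L^2(Q)}+\|g\|_{L^\infty(Q)}\bigr),
\]
where $C$ depends only on $r$, $c$, $\Omega$ and a bound for $|b|$. For $r>n$
this gives bounds and compactness in $C^1(\overline{Q'})$.
\item[(P)] \emph{Strong maximum principle and Hopf's lemma.} Let $W\ge0$,
$W\not\equiv0$, solve $L_cW+bW=0$ in $\Omega\times I$, with $I$ an open
interval. Then $W>0$. Moreover, for each $z\in I$ there is $C$ such that
$|\varphi|\le C\|\varphi\|_{C^1(\overline\Omega)}W(\cdot,z)$ for all
$\varphi\in C^1(\overline\Omega)\cap X$. In particular, this applies to
$W=\psi_0$.
\end{enumerate}
Both facts apply to the difference of two solutions $u_1,u_2$, including the
case $u_2=0$, because
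\begin{equation}\label{diff}
  (L_c+b)(u_1-u_2)=0,\qquad
  b:=\int_0^1f_u\bigl(u_2+t(u_1-u_2),y\bigr)\,dt\le q(y).
\end{equation}

\section{Comparison and the leading edge}\label{s:edge}

We begin with the comparison principle. Its linear form will be used again in
Section \ref{s:min}.

\begin{Lemma}\label{l:comp}
Let $c>0$, $p\in L^\infty(\Omega)$ and $c^2/4+\nu(p)\ge0$. Let $h$ be bounded
in $\Omega\times(-\infty,R)$ and of class $H^2$ on its compact sections.
Suppose that $h$ satisfies \eqref{bc} and $L_ch+bh\ge0$, with $b$ bounded and
$b\le p$. Then $N(z):=e^{cz}\|h^+(\cdot,z)\|^2$ is nondecreasing.
\end{Lemma}

\begin{proof}
The function $H=e^{cz/2}h$ satisfies $\Delta H\ge(c^2/4-b)H$. Integrating by
parts in $y$, we get, in the sense of distributions,
\[
  \tfrac12N''\ge\int_\Omega H^+H_{zz}\,dy
  \ge\int_\Omega\Bigl(|\nabla_yH^+|^2+\bigl(\tfrac{c^2}4-p\bigr)(H^+)^2\Bigr)dy
  \ge0 .
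\]
So $N$ is convex. Since $N(-\infty)=0$, it is nondecreasing.
\end{proof}

Let $c\ge c^\sharp$. By \eqref{diff}, the lemma applies with $p=q$ to solutions
$u,u_1,u_2$ in a left half-cylinder. For all $z\le z_0$ it gives
\begin{gather}
  u_1(\cdot,z_0)\le u_2(\cdot,z_0)\quad\Longrightarrow\quad
  u_1(\cdot,z)\le u_2(\cdot,z),\label{order}\\
  \|u(\cdot,z)\|\le e^{c(z_0-z)/2}\|u(\cdot,z_0)\|.\label{growth}
\end{gather}

A weak form of \eqref{growth} already determines the leading edge. A front $u$
is positive by (P). So for small $\ep>0$ there is a largest $z_\ep$ with
$\|u(\cdot,z_\ep)\|=\ep$, and $z_\ep\to+\infty$ as $\ep\to0$.

\begin{Proposition}\label{p:edge}
Let $c\ge c_0$, and let $u$ be a front such that, for some $K$,
\begin{equation}\label{B}
  \|u(\cdot,z)\|\le Ke^{c(z_0-z)/2}\sup_{\zeta\ge z_0}\|u(\cdot,\zeta)\|
  \qquad\text{whenever }z\le z_0 .
\end{equation}
Then, as $\ep\to0$,
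\[
  W_\ep(y,z):=\frac{u(y,z_\ep+z)}{\ep}\longrightarrow
  \frac{\psi_0(y)}{\|\psi_0\|}\,e^{-\lambda_0z}
  \qquad\text{in }C^1_{\rm loc}(\overline\Sigma).
\]
\end{Proposition}

\begin{proof}
We have $\|W_\ep(\cdot,z)\|\le1$ for $z\ge0$, and
$\|W_\ep(\cdot,z)\|\le Ke^{-cz/2}$ for $z\le0$. Also $(L_c+b_\ep)W_\ep=0$,
where $b_\ep$ is the translate of $f(u,y)/u$. These coefficients are uniformly
bounded and tend to $f_u(0,y)$ locally uniformly. By (E), the family $W_\ep$ is
precompact in $C^1_{\rm loc}(\overline\Sigma)$ as $\ep\to0$. Any limit $W\ge0$
obeys the same bounds, has $\|W(\cdot,0)\|=1$, and solves
$L_cW+f_u(0,y)W=0$ with \eqref{bc}.

The coefficients $a_k(z)=\int_\Omega W\psi_k\,dy$ therefore satisfy
$a_k''+ca_k'-\nu_ka_k=0$. The bound $a_0=O(e^{-cz/2})$ at $-\infty$ excludes
the mode $e^{-\lambda_+(c,\nu_0)z}$ if $c>c_0$, and the mode $ze^{-cz/2}$ if
$c=c_0$. Thus $a_0=Ae^{-\lambda_0z}$. By (P), $|\psi_k|\le C_k\psi_0$. Since
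$W\ge0$, it follows that $|a_k|\le C_kAe^{-\lambda_0z}$ on all of $\R$. For
$k\ge1$ we have $\lambda_-(c,\nu_k)<\lambda_0<\lambda_+(c,\nu_k)$, so this
forces $a_k=0$. Hence $W=\psi_0e^{-\lambda_0z}/\|\psi_0\|$.
\end{proof}

\section{Variational construction of fronts}\label{s:var}

Fix $c>0$. For $0<\ep<1$, let $\phi=\phi_\ep$ minimize $E$ over
$\{v\in X:0\le v\le\ep\}$. By (U),
$E[t\psi_0]=\frac12\nu_0t^2\|\psi_0\|^2+o(t^2)<0$ for small $t>0$. Hence
$E[\phi]<0$, and so $\phi\not\equiv0$. We minimize
\[
  J[u]:=\int_\R e^{cz}\Bigl(\tfrac12\|u_z(\cdot,z)\|^2+E[u(\cdot,z)]
  -E[\phi]\Bigr)dz
\]
over the class
$\mathcal A:=\{u\in\phi+H^1_c(\Sigma):u=\phi\text{ for }z\ge0\}$.

\begin{Lemma}\label{l:half}
$J$ has a minimizer $u_\ep\in\mathcal A$. It is a solution in $\{z<0\}$, it
satisfies $\phi\le u_\ep\le1$, and it is nonincreasing in $z$.
\end{Lemma}

\begin{proof}
By (H1), truncation to $[0,1]$ does not increase $J$. As $e^{cz}$ is integrable
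on $z<0$, the direct method gives a minimizer $u$ with values in $[0,1]$. Every
such minimizer solves the Euler--Lagrange equation \eqref{trav}, with
\eqref{bc}, in $\{z<0\}$. We shall use the identity
\[
  J[\max(u,u')]+J[\min(u,u')]=J[u]+J[u'],\qquad u'\in\mathcal A .
\]

Taking $u'=\phi$, we get $J[\min(u,\phi)]\le J[\phi]=0$. Every slice of
$\min(u,\phi)$ has values in $[0,\ep]$, and so has energy at least $E[\phi]$.
Thus $\min(u,\phi)$ does not depend on $z$, which means that $u\ge\phi$.

Now take $u'(y,z)=u(y,z+s)$ with $s>0$. By translation, $u'$ minimizes $J$
among the functions in $\mathcal A$ that equal $\phi$ for $z\ge-s$. Since
$\min(u,u')$ is such a function, the identity gives $J[\max(u,u')]\le J[u]$.
So $\max(u,u')$ is a minimizer, and hence a solution in $\{z<0\}$. It lies
above $u$ and equals $u$ for $-s<z<0$. By (P) it equals $u$ everywhere, that
is, $u'\le u$.
\end{proof}

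\begin{Proposition}\label{p:front}
Suppose that, with $C$ independent of $\ep$,
\begin{equation}\label{small}
  \|u_\ep(\cdot,z)\|\le C\ep\,e^{-cz/2}\qquad\text{for }z\le0 .
\end{equation}
Then there are $\ep_j\to0$ and $\zeta_j\to-\infty$ such that
$u_{\ep_j}(y,z+\zeta_j)$ converges in $C^1_{\rm loc}(\overline\Sigma)$ to a
front $\bar u$. This front satisfies $0<\bar u<1$, is strictly decreasing in
$z$, and tends in $C^1(\overline\Omega)$ to a positive equilibrium as
$z\to-\infty$.
\end{Proposition}

\begin{proof}
Testing the equation of an equilibrium $v$ with $\psi_0$ gives
\[
  \int_\Omega\bigl(f(v,y)-f_u(0,y)v\bigr)\psi_0\,dy
  =\nu_0\int_\Omega v\psi_0\,dy .
\]
As $\nu_0\ne0$, this is impossible if $v\not\equiv0$ is uniformly small. By (E)
there is therefore $\theta>0$ such that every nonzero equilibrium has
$\|v\|>\theta$.

Again by (E), the translates of a monotone solution converge in $C^1_{\rm loc}$
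to an equilibrium at each infinite end of its domain. For $u_\ep$, the limit at
$-\infty$ lies above $\phi_\ep\not\equiv0$, so its norm exceeds $\theta$. For
small $\ep$ there is thus $\zeta_\ep<0$ with
$\|u_\ep(\cdot,\zeta_\ep)\|=\theta$, and $\zeta_\ep\to-\infty$ by
\eqref{small}. Along a sequence, $u_\ep(y,z+\zeta_\ep)$ converges to a
nonincreasing solution $\bar u$ in $\Sigma$ with $\|\bar u(\cdot,0)\|=\theta$.
Its limit at $+\infty$ is an equilibrium of norm at most $\theta$, hence zero.
So $\bar u$ is a front. The strict inequalities follow from the strong maximum
principle, applied to $\bar u$, $1-\bar u$ and $\bar u(y,z)-\bar u(y,z+s)$.
\end{proof}

\section{Global uniqueness of fast fronts}\label{s:uniq}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $c\ge c^\sharp$. If $u\in H^1_c(\Sigma)$ and $0\le u\le1$, then
$V(u,y)\ge-\frac12qu^2$. With $H=e^{cz/2}u$ we find
\[
  \Phi_c[u]\ge\frac12\int_\Sigma\Bigl(H_z^2+|\nabla_yH|^2
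  +\bigl(\tfrac{c^2}4-q\bigr)H^2\Bigr)dx\ge0 .
\]
Hence $c^*\le c^\sharp$.

\smallskip\noindent\emph{Existence.}
Applying \eqref{growth} to $u_\ep$ and letting $z_0\uparrow0$ gives
\eqref{small}. Proposition \ref{p:front} then yields a strictly decreasing
front $\bar u$ with a positive limit $v$ at $-\infty$. Let $v'$ be any positive
equilibrium. By (E) and (P), $\bar u(\cdot,z_0)\le v'$ for all large $z_0$.
Then $\bar u\le v'$ everywhere by \eqref{order}, so $v\le v'$.

\smallskip\noindent\emph{Uniqueness.}
Let $u_1,u_2$ be fronts. By \eqref{growth}, Proposition \ref{p:edge} applies to
both. Let $z_{1,\ep},z_{2,\ep}$ be the corresponding points, and put
$\tau_\ep=z_{1,\ep}-z_{2,\ep}$. For fixed $s>0$,
\[
  \frac{u_1(\cdot,z_{1,\ep}\pm s)-u_2(\cdot,z_{2,\ep})}{\ep}\longrightarrow
  \bigl(e^{\mp\lambda_0s}-1\bigr)\frac{\psi_0}{\|\psi_0\|}
  \qquad\text{in }C^1(\overline\Omega).
\]
By (P), for small $\ep$ the left-hand side has the sign of its limit throughout
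$\Omega$. In other words,
\begin{equation}\label{squeeze}
  u_1(y,z+\tau_\ep+s)\le u_2(y,z)\le u_1(y,z+\tau_\ep-s)
\end{equation}
holds at $z=z_{2,\ep}$. By \eqref{order} it holds for all $z\le z_{2,\ep}$.
Exchanging $u_1$ and $u_2$ if necessary, we may choose a sequence $\ep\to0$
along which $\tau_\ep\to\tau\in[0,+\infty]$. Recall that
$z_{2,\ep}\to+\infty$. If $\tau=+\infty$, the second inequality in
\eqref{squeeze} gives $u_2\equiv0$, which is false. So $\tau$ is finite.
Letting $\ep\to0$ and then $s\to0$ in \eqref{squeeze}, we obtain
$u_2(y,z)=u_1(y,z+\tau)$.
\end{proof}

\section{Properties of supercritical minimizers}\label{s:min}

For $c>c^*$, minimality provides a substitute for \eqref{growth}. The change of
variable in the next proof is taken from \cite{lmn}; it is also used in
\cite{gmn}.

\begin{Lemma}\label{l:super}
Let $c>c^*$. Then $c>c_0$, and there is $K$, independent of $\ep$, such that
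\begin{equation}\label{G}
  \|u_\ep(\cdot,z)\|\le Ke^{c(z_0-z)/2}\|u_\ep(\cdot,z_0)\|_{H^1(\Omega)}
  \qquad\text{for }z\le z_0\le0 .
\end{equation}
\end{Lemma}

\begin{proof}
Choose $c'\in(0,c)$ such that $\Phi_{c'}\ge0$ on functions with values in
$[0,1]$. Test this with $t\psi_0(y)e^{-c'z/2}\chi(z/R)$, where $\chi\ge0$ is a
bump function. Dividing by $t^2R$ and letting $t\to0$ and then $R\to\infty$
gives $c'^2/4+\nu_0\ge0$. So $c>c'\ge c_0$. Testing instead with $U(y,c'z/c)$,
where $U\in H^1_c(\Sigma)$ and $0\le U\le1$, gives
\begin{equation}\label{scale}
  \Phi_c[U]\ge\frac12\Bigl(1-\frac{c'^2}{c^2}\Bigr)\int_\Sigma e^{cz}U_z^2\,dx .
\end{equation}
Let $\varphi=u_\ep(\cdot,z_0)$. Take $U(y,z)=u_\ep(y,z_0+z)$ for $z\le0$, and
$U=(1-z)^+\varphi$ for $z\ge0$. Replacing $u_\ep$ by $\varphi$ in $\{z<z_0\}$
cannot lower $J$, so the region $z<0$ contributes at most $E[\varphi]/c$ to
$\Phi_c[U]$. Since $|V(u,y)|\le Cu^2$, we get
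$\Phi_c[U]\le C\|\varphi\|_{H^1(\Omega)}^2$. Now \eqref{G} follows from
\eqref{scale} and
\[
  \|U(\cdot,z)\|^2\le\Bigl(\int_z^\infty\|U_z(\cdot,\zeta)\|\,d\zeta\Bigr)^2
  \le\frac{e^{-cz}}{c}\int_\Sigma e^{c\zeta}U_z^2\,dy\,d\zeta .\qedhere
\]
\end{proof}

The next lemma turns a logarithmic decay rate into an expansion, and serves at
both ends of the front. It is of a classical type \cite{an}.

\begin{Lemma}\label{l:tail}
Let $\kappa\in\R$ and $p\in L^\infty(\Omega)$. Let $\sigma_k$ and $e_k$ be the
eigenvalues and orthonormal eigenfunctions of $-\Delta_y-p$, with $e_0>0$.
Assume that $\kappa^2+4\sigma_0>0$ and that $\lambda>0$ is one of
$\lambda_\pm(\kappa,\sigma_0)$. Let $U>0$ be bounded in $\{z>0\}$ and satisfy
\eqref{bc} and
\[
  L_\kappa U+pU=g,\qquad|g|\le CU^{1+\gamma},\qquad
  \lim_{z\to+\infty}z^{-1}\log\|U(\cdot,z)\|=-\lambda .
\]
Then $U=Ae_0e^{-\lambda z}+O(e^{-\beta z})$ in $C^1$ as $z\to+\infty$, for some
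$A>0$ and $\beta>\lambda$.
\end{Lemma}

\begin{proof}
Write $\lambda_\pm^k=\lambda_\pm(\kappa,\sigma_k)$. Choose
$\alpha<\lambda<\beta<(1+\gamma)\alpha$ such that $\lambda$ is the only one of
the numbers $\lambda^k_\pm$ in $[\alpha,\beta]$. By (E), $U=O(e^{-\alpha z})$
uniformly, so $g=O(e^{-(1+\gamma)\alpha z})$. Multiplying $U$ by a cutoff, we
may assume that the equation and these two bounds hold in all of $\Sigma$, with
$U=g=0$ for $z\le0$. In particular, $e^{\beta z}g\in L^2(\Sigma)$.

The Fourier coefficients of $U$ and $g$ satisfy
$U_k''+\kappa U_k'-\sigma_kU_k=g_k$. For $k=0$, variation of constants gives
$U_0=Ae^{-\lambda z}+O(e^{-\beta z})$. Indeed, the other exponential is absent
if its rate is below $\alpha$, and is absorbed in the error if its rate is
above $\beta$. For $k\ge1$ we have $\lambda_-^k<\alpha<\beta<\lambda_+^k$. The
only solution that is $O(e^{-\alpha z})$ on $\R$ is then $U_k=-G_k*g_k$, where
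\[
  G_k(z)=\frac{\min(e^{-\lambda_-^kz},e^{-\lambda_+^kz})}
  {\lambda_+^k-\lambda_-^k},\qquad
  \int_\R e^{\beta z}G_k\,dz=\frac1{\sigma_k+\kappa\beta-\beta^2}\le C .
\]
Young's inequality and Parseval's identity give
$e^{\beta z}(U-U_0e_0)\in L^2(\Sigma)$. Applying (E) to
$U-Ae_0e^{-\lambda z}$ yields the expansion. Finally, the assumed decay rate
excludes $A=0$, and $U>0$ excludes $A<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
From $E[\phi_\ep]<0$ we get $\|\phi_\ep\|_{H^1(\Omega)}\le C\ep$. So \eqref{G}
with $z_0=0$ gives \eqref{small}. Let $\bar u$ be the front of Proposition
\ref{p:front}, and let $v$ be its limit at $-\infty$. The stated regularity
follows from (E) and interior Schauder estimates.

\smallskip\noindent\emph{Parts (i) and (v).}
Let $h\in H^1_c(\Sigma)$ have bounded support. For large $j$, adding $h$ to
$u_{\ep_j}(y,z+\zeta_j)$ cannot lower its energy. In the limit,
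\[
  \int_\Sigma e^{cz}\bigl(F(\bar u+h)-F(\bar u)\bigr)\,dx\ge0 .
\]
Let $w$ be any admissible function with $\bar u-w\in H^1_c(\Sigma)$. Then the
integral equals $\Phi_c^w[\bar u+h]-\Phi_c^w[\bar u]$, as one sees by
approximating $\bar u-w$ by functions of bounded support. Such $h$ are dense
and \eqref{ren} is continuous, so $\bar u$ minimizes $\Phi_c^w$. One possible
choice of $w$ is $\bar u$ multiplied by a cutoff that vanishes for $z<0$ and
equals $1$ for $z>1$. This proves both parts.

\smallskip\noindent\emph{Part (ii).}
Estimate \eqref{G} passes to $\bar u$, for all $z\le z_0$. Using it at $z_0+1$,
together with (E), gives \eqref{B}. Since $\|\bar u(\cdot,z)\|$ is strictly
decreasing, every large $z$ is one of the points $z_\ep$. So Proposition
\ref{p:edge} gives
$\|\bar u(\cdot,z+1)\|/\|\bar u(\cdot,z)\|\to e^{-\lambda_0}$, and hence
$z^{-1}\log\|\bar u(\cdot,z)\|\to-\lambda_0$. Lemma \ref{l:tail}, with
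$\kappa=c$ and $p=f_u(0,\cdot)$, gives the expansion with some positive
amplitude. A translation, which preserves all the other assertions, makes the
amplitude equal to $a$.

\smallskip\noindent\emph{Part (iii).}
Only $E[v]<0$ remains to be shown. Multiplying \eqref{trav} by $\bar u_z$ gives
$\frac d{dz}\bigl(E[\bar u]-\frac12\|\bar u_z\|^2\bigr)=c\|\bar u_z\|^2$. Hence
$E[v]=-c\int_\Sigma\bar u_z^2\,dx<0$.

\smallskip\noindent\emph{Part (iv).}
Let $U=v-\bar u>0$ and $p=f_u(v,\cdot)$, and let $\tilde\psi_0>0$ be the
principal eigenfunction of $-\Delta_y-p$. By \eqref{diff} and (H2),
$L_cU+bU=0$ with $|b-p|\le CU^\gamma$. In particular, $b\to p$ uniformly as
$z\to-\infty$. The function $m=\int_\Omega U\tilde\psi_0\,dy$ is positive and
increasing, has bounded derivative, and satisfies
\[
  (e^{cz}m')'=(\tilde\nu_0+o(1))\,e^{cz}m\qquad\text{as }z\to-\infty .
\]
If $\tilde\nu_0<0$, integration from $-\infty$ gives $m'<0$ there, a
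contradiction. So $\tilde\nu_0\ge0$.

Suppose that $\tilde\nu_0>0$, so that $\mu^2+c\mu=\tilde\nu_0$. For
$0<\eta<\mu$ put $U_\pm=\tilde\psi_0e^{(\mu\pm\eta)z}$. If $R$ is large, then
in $\{z\le-R\}$ we have
\[
  \pm(L_c+b)U_\pm\ge0,\qquad b\le p+\tilde\nu_0 .
\]
By (P), there is $M$ such that $M^{-1}U_+\le U\le MU_-$ at $z=-R$. Since
$\nu(p+\tilde\nu_0)=0$, Lemma \ref{l:comp} applies to $M^{-1}U_+-U$ and to
$U-MU_-$, and extends these inequalities to all $z\le-R$. As $\eta$ is
arbitrary, $z^{-1}\log\|U(\cdot,z)\|\to\mu$ as $z\to-\infty$. Lemma
\ref{l:tail}, applied to $U(y,-z)$ with $\kappa=-c$ and
$\lambda=\lambda_+(-c,\tilde\nu_0)=\mu$, completes the proof.
\end{proof}

\end{document}
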